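\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[De Bruijn sequences of minimal linear complexity]
{De Bruijn sequences over odd prime fields: the minimal linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $p$ is an odd prime, then a de Bruijn sequence of span $n\ge 2$ over $\F_p$ has linear complexity at least $p^{n-1}+n$, by a theorem of Blackburn, Etzion, and Paterson. The corresponding bound is known to be sharp over $\F_2$ and over all non-prime finite fields. We prove that it is also sharp over $\F_p$, for every $n\ge p^4$ if $p\ge 5$, and for every $n\ge 3^6$ if $p=3$. On the other hand, we show that it is never attained for $n=3$.
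\end{abstract}

\maketitle

\section{Introduction}

De Bruijn sequences have the longest period that a feedback shift register of a given length can produce. Their linear complexity, which is the length of the shortest \emph{linear} register producing them, has been studied since the work of Chan, Games, and Key \cite{cgk}. Its smallest possible value is known over $\F_2$ and over every finite field which is not prime. This paper deals with the remaining fields, those of odd prime order. Over each of them, we determine the smallest value for all but finitely many spans.

\vspace{10pt}

Let us first fix the terminology. A \emph{sequence} over $\F_q$ is a map $s:\Z\to\F_q$, and its \emph{window} of length $n$ at position $i$ is the word
\[
s[i]_n=(s(i),s(i+1),\ldots,s(i+n-1)).
\]
We say that $s$ is a \emph{de Bruijn sequence of span $n$} if it has period $q^n$ and every word in $\F_q^n$ occurs exactly once as a window in each period. The \emph{linear complexity} $c(s)$ of a periodic sequence is the least order of a homogeneous linear recurrence satisfied by $s$. Equivalently, it is the rank of the circulant matrix whose first row is a period of $s$.

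\vspace{10pt}

For $q=2$ and $n\ge 3$, it was shown in \cite{cgk} that every de Bruijn sequence satisfies $c(s)\ge 2^{n-1}+n$, and Etzion and Lempel \cite{el} constructed sequences attaining this bound. In 1996, Blackburn, Etzion, and Paterson \cite{bep} extended the bound to the other finite fields: if $q=p^f>2$ and $n\ge 2$, then
\begin{equation}
\label{bound}
c(s)\ge p^{fn-1}+n.
\end{equation}
They showed that (\ref{bound}) is sharp in many cases with $f\ge 2$, and Hines \cite{hines} proved that it is sharp whenever $f\ge 2$.

Odd prime fields behave differently. It is proved in \cite{bep} that a de Bruijn sequence of span $2$ over such a field has linear complexity at least $2p+1$, whereas (\ref{bound}) only gives $p+2$. The problem of finding the minimum for larger spans was left open. As far as we know, no sequence attaining (\ref{bound}) over an odd prime field has been found since. Our main result is that the failure of sharpness is confined to small spans.

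\begin{thmA}
Let $p$ be an odd prime. Suppose that $n\ge p^4$ if $p\ge 5$, and that $n\ge 3^6$ if $p=3$. Then the minimal linear complexity of a de Bruijn sequence of span $n$ over $\F_p$ is
\[
p^{n-1}+n.
\]
\end{thmA}

Together with \cite{el} and \cite{hines}, this shows that over every finite field the bound (\ref{bound}) is attained for all large $n$. Our second result shows that span $2$ is not the only exception.

\begin{thmB}
Let $p$ be an odd prime. Then every de Bruijn sequence of span $3$ over $\F_p$ has linear complexity at least $p^2+4$.
\end{thmB}

We do not determine the minimum for the finitely many spans $n\ge 3$ below the threshold of Theorem A, and we do not claim that this threshold is best possible.

\vspace{10pt}

In order to prove Theorem A, we assign to every word a \emph{phase}, which will be its position in the sequence modulo a power of $p$. In Section \ref{sec: general} we isolate the two conditions that such an assignment has to satisfy, and we show that it yields a sequence of minimal complexity if a certain graph is connected. In Section \ref{sec: small} we solve the two conditions, by means of a sparse system of linear equations. The graph of this solution need not be connected, and in Section \ref{sec: connected} we obtain a connected one by interleaving $p$ copies of it. Theorem B is proved in Section \ref{sec: three}.

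Several of our tools are classical. The calculation of linear complexity by repeated differences goes back to \cite{cgk,gc}, and to \cite{bep} in odd characteristic. Lifting along the difference operator is due to Lempel \cite{lempel}, and was applied to the binary case of our problem in \cite{el}. Interleaving was used to construct de Bruijn sequences in \cite{mep}. Our graphs are subgraphs of the astute graphs of \cite{abfy}, and if $n$ is a power of $p$, then Proposition \ref{tour} amounts to unfolding a universal partial cycle in the sense of \cite{upcycles}.

\vspace{10pt}

\textit{Notation.}
From now on, $p$ is an odd prime and $\F=\F_p$. The letters of a word $x\in\F^n$ are $x_0,\ldots,x_{n-1}$, and we write $x^-$ and $x^+$ for its prefix and its suffix of length $n-1$. We abbreviate $s[i]_n$ to $s[i]$ when the length is clear. A directed graph is \emph{balanced} if in-degree and out-degree agree at every vertex. A finite connected balanced graph is strongly connected and has an Euler circuit. We identify a set of edges with the subgraph that it spans.

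\section{General properties of phase functions}
\label{sec: general}

Let $E$ be the shift operator, given by $(Es)(t)=s(t+1)$, and put $D=E-1$. If $L$ is a power of $p$, then $E^L-1=D^L$. Hence the minimal polynomial of a sequence $s$ of period $L$ is a power of $X-1$, and
\begin{equation}
\label{complexity}
c(s)=\min\{c\ge 0 \mid D^cs=0\}.
\end{equation}
(For $L=p$, this is the formula for the rank of a circulant matrix in \cite[Lemma 2.7]{fz}.) We include the short proof of the lower bound.

\begin{pro}[\cite{bep}]
\label{lower bound}
If $s$ is a de Bruijn sequence of span $n\ge 2$ over $\F$, then $c(s)\ge p^{n-1}+n$.
\end{pro}

\begin{proof}
Put $N=p^{n-1}$. Since $s$ does not have period $N$, we have $c(s)=N+m$ with $m\ge 1$. Then $z=D^ms$ has period $N$, and
\[
(1+E+\cdots+E^{N-1})z=D^{N-1}z\ne 0.
\]
So the sum of $z$ over $N$ consecutive positions is not zero. If $m<n$, then $z(t)$ is a fixed non-zero linear form in the letters of $s[t]_n$. Thus $z$ takes all values equally often and, since $p$ is odd, that sum is zero. This contradiction shows that $m\ge n$.
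\end{proof}

For $n\ge 1$, let $g_n$ be the sequence defined by $g_n(t)=\binom{t}{n-1}$, reduced modulo $p$. Then $g_1=1$, $Dg_{n+1}=g_n$, and
\[
g_n[0]_n=(0,\ldots,0,1).
\]
Since $D^ng_n=0$, every power of $p$ which is at least $n$ is a period of $g_n$, and no window of length $n$ of $g_n$ is zero. If $q$ is a power of $p$, then
\begin{equation}
\label{lucas}
g_{qm}(qh+q-1)=g_m(h),
\qquad
g_{qm}(t)=0 \quad \text{if $t\not\equiv -1 \pmod q$.}
\end{equation}
Indeed, the sequence described by the right-hand sides is annihilated by $(E^q-1)^m=D^{qm}$, and has the same initial window as $g_{qm}$.

The \emph{de Bruijn graph} $\B_n$ has vertex set $\F^{n-1}$ and edge set $\F^n$, where $x$ goes from $x^-$ to $x^+$. Its walks are the lists of consecutive windows of sequences, and its Euler circuits correspond to de Bruijn sequences. A \emph{successor map} is a permutation $T$ of $\F^n$ such that $(Tx)^-=x^+$ for all $x$.

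\begin{dfn}
Let $L\ge n$ be a power of $p$. A map $\chi:\F^n\to\Z/L\Z$ is a \emph{phase function} of span $n$ and modulus $L$ if:
\begin{enumerate}
\item[(P1)]
There is a successor map $T$ such that $\chi(Tx)=\chi(x)+1$ for all $x$.
\item[(P2)]
$\chi(x+g_n[\chi(x)])=\chi(x)$ for all $x$.
\end{enumerate}
The map $\sigma:x\mapsto x+g_n[\chi(x)]$ is the \emph{slide} of $\chi$. The \emph{graph} $\Gamma(\chi)$ has edge set $\F^n$, where $x$ goes from the vertex $(x^-,\chi(x))$ to the vertex $(x^+,\chi(x)+1)$, and has no isolated vertices.
\end{dfn}

By (P1), the graph $\Gamma(\chi)$ is balanced. By (P2), the slide is a permutation of $\F^n$ all of whose cycles have length $p$. Observe also that, if a sequence $z$ satisfies $\chi(z[i])=i$ for all $i$ in an interval, then the corresponding windows form a walk in $\Gamma(\chi)$.

\begin{pro}
\label{tour}
Suppose that there is a phase function $\chi$ of span $n$ such that $\Gamma(\chi)$ is connected. Then there is a de Bruijn sequence of span $n$ and linear complexity $p^{n-1}+n$.
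\end{pro}

\begin{proof}
Put $N=p^{n-1}$. The slide $\sigma$ is an automorphism of $\Gamma(\chi)$, acting on vertices by
\[
(w,i)\longmapsto (w+g_n[i]_{n-1},i).
\]
Since $\langle\sigma\rangle$ acts freely on edges, the quotient graph is balanced and has $N$ edges. It is also connected, so it has an Euler circuit. We lift this circuit to a walk $x(0),\ldots,x(N-1)$ in $\Gamma(\chi)$, starting at a vertex of the form $v=(w,0)$. The walk ends in the orbit of $v$. Since $g_n[0]_{n-1}=0$, the vertex $v$ is fixed by $\sigma$, and so the walk is closed.

Consequently, the rule $x(i+N)=\sigma x(i)$ extends this walk to an Euler circuit of $\Gamma(\chi)$, with $\chi(x(i))=i$ for all $i$. Let $s$ be the de Bruijn sequence whose windows are the $x(i)$. Then $s[i+N]=s[i]+g_n[i]$, that is, $D^Ns=g_n$. By (\ref{complexity}), we get $c(s)=N+n$.
\end{proof}

Next we see how to increase the span. We let $D^e$ act on words as the linear map $\F^{k+e}\to\F^k$ which sends $s[i]_{k+e}$ to $(D^es)[i]_k$.

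\begin{lem}
\label{lift}
Let $\chi$ be a phase function of span $k$ and modulus $L\ge k+e$, with successor map $T$ and slide $\sigma$. Then $\chi^*=\chi\circ D^e$ is a phase function of span $k+e$. Its slide $\sigma^*$ and a suitable successor map $T^*$ satisfy
\[
D^eT^*=TD^e
\quad\text{and}\quad
D^e\sigma^*=\sigma D^e.
\]
If $T$ commutes with $\sigma$, then $T^*$ commutes with $\sigma^*$.
\end{lem}

\begin{proof}
A word $x$ is determined by $D^ex$ together with either of $x^-$ and $x^+$. We define $T^*x$ by appending to $x^+$ the unique letter for which $D^eT^*x=TD^ex$. Then $T^*$ is injective, and (P1) holds. Since $D^eg_{k+e}=g_k$, we also get (P2) and the formula for $\sigma^*$. If $T\sigma=\sigma T$, then $T^*\sigma^*x$ and $\sigma^*T^*x$ have the same prefix and the same image under $D^e$, and so they coincide.
\end{proof}

This construction need not preserve connectedness, but it does so in the following situation. Let $\chi$ be a phase function, and let $a$ be an integer. A \emph{fork at $a$} is a pair of sequences $z$ and $z'$ which differ in exactly one position, congruent to $a$ modulo $p$, and which satisfy $\chi(z[i])=\chi(z'[i])=i$ for all $i\in\Z$.

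\begin{lem}
\label{connected lift}
In Lemma \ref{lift}, suppose that $1\le e\le p-1$, that $\Gamma(\chi)$ is connected, and that $\chi$ has forks at $1,\ldots,p-1$. Then $\Gamma(\chi^*)$ is connected.
\end{lem}

\begin{proof}
Let $K$ be the space of sequences annihilated by $D^e$. It has basis $g_1,\ldots,g_e$, and its elements have period $p$. Each $y\in K$ acts on $\Gamma(\chi^*)$ by $x\mapsto x+y[\chi^*(x)]$, and $D^e$ identifies the quotient graph with $\Gamma(\chi)$. Hence $K$ permutes the components of $\Gamma(\chi^*)$ transitively. Since $K$ is abelian, they all have the same stabilizer $K_0$, and we need to see that $K_0=K$.

Let $z,z'$ be a fork at $a$, with $z'(q)-z(q)=\lambda\ne 0$. Define $y(t)=0$ for $t\le q$, and $y(t)=g_e(t-q-1)$ for $t>q$. Then $D^ey$ has value $1$ at $q$ and $0$ elsewhere, and $y(t)=0$ for all $t<q+e$. Choose $\tilde z$ with $D^e\tilde z=z$, so that $D^e(\tilde z+\lambda y)=z'$. The windows of $\tilde z$ and of $\tilde z+\lambda y$ at the positions $q-k+1,\ldots,q$ form two walks in $\Gamma(\chi^*)$. They start at the same vertex, and their last vertices differ by the action of $\lambda E^{-q-1}g_e$.

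Thus $E^{-a-1}g_e\in K_0$ for $a=1,\ldots,p-1$, that is, $E^bg_e\in K_0$ for $b=0,\ldots,p-2$. It follows that $K_0$ contains $D^bg_e=g_{e-b}$ for $b=0,\ldots,e-1$, as required.
\end{proof}

\section{Phase functions with small orbits}
\label{sec: small}

In this section we construct phase functions of every large span. We fix an integer $j$ and three words $u,v,w\in\F^{j-1}$ as follows:
\[
\begin{array}{lllll}
j=3, & u=12, & v=13, & w=14, & \text{if $p\ge 5$,}
\\[2pt]
j=5, & u=1112, & v=2221, & w=2111, & \text{if $p=3$.}
\end{array}
\]
We put $r=p^j$. Thus $r\ge 125$, and the hypothesis of Theorem A reads $n\ge pr$.

The pattern $u{*}v{*}w$ has $2j$ windows of length $j$, each containing one star. For $p\ge 5$ they are
\[
12{*},\quad 2{*}1,\quad {*}13,\quad 13{*},\quad 3{*}1,\quad {*}14,
\]
and for $p=3$ they are
\begin{gather*}
1112{*},\quad 112{*}2,\quad 12{*}22,\quad 2{*}222,\quad {*}2221,
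\\
2221{*},\quad 221{*}2,\quad 21{*}21,\quad 1{*}211,\quad {*}2111.
\end{gather*}
Let $\Lambda_0,\ldots,\Lambda_{2j-1}$ be the lines of $\F^j$ obtained from these windows, in this order, by letting the star run over $\F$. In each list, any two windows differ at a position where neither has a star. So these lines are pairwise disjoint.

\begin{lem}
\label{gamma}
There is a de Bruijn sequence $\gamma$ of span $j$ which contains the word $uavaw$ for every $a\in\F$.
\end{lem}

\begin{proof}
The $p$ words $uavaw$ define edge-disjoint trails from $u$ to $w$ in $\B_j$. If we replace each trail by a single new edge from $u$ to $w$, we get a balanced graph in which $v$ is isolated. Since $0$ does not occur in $u$, $v$, or $w$, the only deleted edges with last letter $0$ are $u0$ and $v0$. Hence from every vertex other than $u$ and $v$, and in particular from $w$, we can still reach the zero vertex by appending zeros. Also, $u$ is joined to $w$. Thus the new graph has an Euler circuit, and it only remains to put the trails back.
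\end{proof}

For each $a\in\F$, fix an occurrence of $uavaw$ in $\gamma$, and let $q_a\in\Z$ be the position of the letter which follows $u$. After a shift of $\gamma$, we may assume that $q_0=-1$. Then $\gamma[q_a-j+1+b]_j$ is the element of $\Lambda_b$ whose star has value $a$. Put
\[
\Omega=\{q_a\mid a\in\F\}+r\Z.
\]
Since the lines are disjoint, the $2jp$ integers $q_a-j+1+b$ are distinct modulo $r$. Hence the intervals $(q-j,q+j]$, for $q\in\Omega$, are pairwise disjoint.

Now let $\ell\ge 1$, put $k=r\ell$ and $M=rp^{\ell}$, and fix a de Bruijn sequence $\beta$ of span $\ell$. We define $\Ss$ as the set of all sequences $s$ which satisfy the equations
\begin{alignat}{2}
\label{eq1}
s(t+k-j)-s(t) &= \gamma(t),
&\qquad& \text{for $t\not\in\Omega\cup(\Omega+j)$,}
\\
\label{eq2}
s(q+k-j)-s(q+j) &= \gamma(q),
&& \text{for $q\in\Omega$,}
\end{alignat}
and whose subsequences $s_a(h)=s(q_a+rh)$ satisfy
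\begin{equation}
\label{eq3}
s_1=\beta,
\qquad
D^{\ell}s_a=0 \quad \text{for $a\ne 1$.}
\end{equation}

The elements of $\Omega$ do not occur as arguments of $s$ in (\ref{eq1}) and (\ref{eq2}). Every other integer is the smaller argument in exactly one of these equations, and the larger argument in exactly one. So the equations link the elements of $\Z\smallsetminus\Omega$ into doubly infinite increasing \emph{chains}, with steps $k-j$ and $k-2j$. Every interval of $k$ integers meets each chain in a non-empty set of consecutive terms. In particular, there are at most $k$ chains.

Clearly $E^M\Ss=\Ss$. By (\ref{lucas}), the sequence $g_k$ is supported on $q_0+r\Z$, where it is a shift of $g_{\ell}$. Thus we also have $\Ss+g_k=\Ss$.

\begin{lem}
\label{windows}
Every word of $\F^k$ is equal to $s[i]$ for exactly one pair $(s,i)$ with $s\in\Ss$ and $0\le i<M$.
\end{lem}

\begin{proof}
Let $X_i$ be the set of words which, when written on the interval $[i,i+k)$, satisfy all equations (\ref{eq1}) and (\ref{eq2}) having both arguments in that interval. These are the equations (\ref{eq1}) with $i\le t<i+j$, and the equations (\ref{eq2}) with $q-j<i\le q+j$. The set $X_i$ only depends on $i$ modulo $r$. We claim that $X_0,\ldots,X_{r-1}$ is a partition of $\F^k$.

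Define $\Delta:\F^k\to\F^j$ by
\[
\Delta x=(x_{k-j}-x_0,\ldots,x_{k-1}-x_{j-1}).
\]
If $i$ lies in none of the intervals $(q-j,q+j]$ with $q\in\Omega$, then $[i,i+j)$ does not meet $\Omega\cup(\Omega+j)$, and
\[
X_i=\{x \mid \Delta x=\gamma[i]_j\}.
\]
As $i$ runs over these residues, $\gamma[i]_j$ runs once over all words outside the lines $\Lambda_b$. In the remaining case, $i\equiv q_a-j+1+b\pmod r$ for a unique pair $(a,b)$. Then $[i,i+j)$ meets $\Omega\cup(\Omega+j)$ only at the position of the star of $\Lambda_b$, and
\[
X_i=\{x \mid \Delta x\in\Lambda_b \ \text{ and } \ x_{k-1-b}-x_{2j-1-b}=a\}.
\]
For fixed $b$, these $p$ sets form a partition of $\Delta^{-1}(\Lambda_b)$. This proves the claim.

Hence a word $x$ determines $i$ modulo $r$, and so it determines which $\ell$ of its letters fall on $q_1+r\Z$. Since $\beta$ is a de Bruijn sequence, these letters agree with the condition $s_1=\beta$ for exactly one value of $i$ modulo $M$. For this value, $x$ extends uniquely to an element of $\Ss$: we use (\ref{eq1}) and (\ref{eq2}) along each chain, and (\ref{eq3}) on $\Omega$.
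\end{proof}

\begin{thm}
\label{small orbits}
For every $m\ge r$, there is a phase function $\varphi$ of span $m$ and modulus $M>m$, with a successor map $\tau$ which commutes with its slide $\sigma$, such that every orbit of $\langle\tau,\sigma\rangle$ has at most $p^{3m/4}$ elements.
\end{thm}

\begin{proof}
Take $\ell=\lfloor m/r\rfloor$ in the construction above. Then $m/2<k\le m$ and $M\ge r(\ell+1)>m$. We first work with span $k$. By Lemma \ref{windows}, and since $E^M\Ss=\Ss$, we can define
\[
\varphi(s[i])=i \bmod M
\quad\text{and}\quad
\tau(s[i])=s[i+1],
\qquad
\text{for $s\in\Ss$ and $i\in\Z$.}
\]
Since $\Ss+g_k=\Ss$, this is a phase function. Its slide is given by $\sigma(s[i])=(s+g_k)[i]$, and commutes with $\tau$.

Translation by $M$ permutes the chains. The order $\nu$ of this permutation is at most the product of its cycle lengths, and so $\nu\le 3^{k/3}$. If $s,s'\in\Ss$, then $s-s'$ is constant on each chain and has period $M$ on $\Omega$, so it is fixed by $E^{M\nu}$. Thus $E^{M\nu}s-s$ does not depend on $s\in\Ss$, and $E^{M\nu p}$ acts trivially on $\Ss$. It follows that the order of $\langle\tau,\sigma\rangle$ is at most
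\[
M\nu p^2\le p^{\,j+\ell+2+k/3}\le p^{k/2},
\]
because $j+\ell+2\le 8\ell\le k/6$.

Finally, we apply Lemma \ref{lift} with $e=m-k$. Each new orbit lies in the preimage of an old one under $D^e$, and so its size is at most $p^{m-k/2}\le p^{3m/4}$.
\end{proof}

\section{Phase functions with connected graph}
\label{sec: connected}

In this section we prove Theorem A. We fix $m\ge r$, and we let $\varphi$, $M$, $\tau$, and $\sigma$ be as in Theorem \ref{small orbits}.

We refer to the orbits of $\langle\tau,\sigma\rangle$ on $\F^m$ as \emph{cells}. Each $\tau$-orbit is a closed walk in $\Gamma(\varphi)$. It contains a word $x$ with $\varphi(x)=0$, and then $x$ and $\sigma x$ start at the same vertex. So every cell is balanced and connected, both in $\Gamma(\varphi)$ and in $\B_m$.

Two cells are \emph{adjacent} if they contain edges with the same initial vertex in $\B_m$. Consecutive edges of a walk in $\B_m$ lie in equal or adjacent cells, and so the graph of cells is connected.

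Let us say that a union of cells is \emph{rich} if it is connected in $\B_m$ and, for some $y\in\F^{m-1}$, it contains all windows of length $m$ of the three words
\begin{equation}
\label{rich words}
yy,\qquad y0y,\qquad y1y.
\end{equation}
A rich set is strongly connected and has closed walks of lengths $m-1$ and $m$ at $y$. Hence any two of its vertices are joined inside it by walks of every sufficiently large length.

\begin{lem}
\label{tree}
There are a partition $\F^m=A\cup B\cup H$ and a spanning tree $\T$ of the graph of cells such that:
\begin{enumerate}
\item
$A$ and $B$ are rich, and the cells of each of them form a subtree of $\T$.
\item
$H$ is a single cell. It is a leaf of $\T$, and its neighbour lies in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The words (\ref{rich words}) have fewer than $3m$ windows of length $m$, and each window is an injective function of $y$. Let $R(y)$ be the union of the cells containing these windows. Then $R(y)$ is rich and has at most $3mp^{3m/4}$ elements. So, for fixed $y$, the number of words $y'$ such that $R(y')$ meets $R(y)$ is at most $9m^2p^{3m/4}$. This is less than $p^{m-1}$, since $m\ge 125$. Thus we can choose $y'$ with $R(y)\cap R(y')=\varnothing$.

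Take a spanning tree on the cells of $R(y)$, and another on those of $R(y')$. By using the cells met by the walk $yy'$, we can include both in a tree with at most $7m$ cells. This tree is not spanning, because $7mp^{3m/4}<p^m$. We extend it to a spanning tree $\T$ by adding one leaf at a time, and we let $H$ be the last cell added. In $\T-H$, some edge separates the cells of $R(y)$ from those of $R(y')$. We let $B$ be the side which contains the neighbour of $H$, and $A$ the other side.
\end{proof}

Our goal is a phase function $\chi$ of span $pm$ and modulus $pM$. We split a word $x\in\F^{pm}$ into $p$ \emph{tracks}
\[
x^{(a)}=(x_a,x_{a+p},\ldots,x_{a+(m-1)p})\in\F^m,
\qquad
0\le a\le p-1.
\]
Indices of tracks are always reduced modulo $p$ to this range. In terms of tracks, the rule
\[
T:(x^{(0)},\ldots,x^{(p-1)})\longmapsto (x^{(1)},\ldots,x^{(p-1)},\tau x^{(0)})
\]
defines a successor map. Each track provides a candidate for the phase of $x$, namely
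\[
\omega_a(x)=p\varphi(x^{(a)})+p-1-a\in\Z/pM\Z.
\]
Let $\sigma_a$ be the map which applies $\sigma$ to track $a$ and fixes the other tracks. By (\ref{lucas}), the word $g_{pm}[ph+p-1-a]$ has $g_m[h]$ as its track $a$, and all its other tracks are zero. Hence
\begin{equation}
\label{rules}
\omega_{a-1}(Tx)=\omega_a(x)+1,
\qquad
\sigma_ax=x+g_{pm}[\omega_a(x)],
\qquad
T\sigma_a=\sigma_{a-1}T.
\end{equation}
Also, every $\omega_b$ is invariant under every $\sigma_a$.

We call the orbits of $\langle T,\sigma_0,\ldots,\sigma_{p-1}\rangle$ \emph{blocks}. A \emph{marking} of a block $Z$ is a map $\mu:Z\to\Z/p\Z$ which is invariant under all the $\sigma_a$ and satisfies $\mu(Tx)=\mu(x)-1$. Every function of the form $\text{constant}-\sum_a\varphi(x^{(a)})$ is a marking. So we can prescribe the value of a marking at any one word of $Z$.

Next, for $t\in\Z/p\Z$, we put
\begin{align*}
\PP_t &= \{x \mid x^{(t+1)}\not\in A, \text{ and } x^{(a)}\in A \text{ for all } a\ne t,t+1\},
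\\
\HH_t &= \{x\in\PP_t \mid x^{(t+1)}\in H\}.
\end{align*}
Note that these conditions do not involve track $t$. The sets $\PP_t$ are pairwise disjoint. For if $x\in\PP_t\cap\PP_{t'}$ with $t\ne t'$, then $x^{(t+1)}\not\in A$ forces $t'=t+1$, and similarly $t=t'+1$, which is impossible since $p$ is odd. The sets $\PP=\bigcup_t\PP_t$ and $\HH=\bigcup_t\HH_t$ are unions of blocks.

Given a marking $\mu$ of every block outside $\HH$, we define
\begin{equation}
\label{chi}
\chi(x)=
\begin{cases}
\omega_{\mu(x)}(x), & \text{if $x\not\in\HH$,}
\\
\omega_{t+1}(x)+1-p, & \text{if $x\in\HH_t$.}
\end{cases}
\end{equation}

\begin{lem}
\label{blocks}
For every choice of the markings, $\chi$ is a phase function with successor map $T$, and every block outside $\HH$ is connected in $\Gamma(\chi)$.
\end{lem}

\begin{proof}
Since $T\HH_t=\HH_{t-1}$, condition (P1) follows from (\ref{rules}), and so does (P2) outside $\HH$. If $x\in\HH_t$, then $\chi(x)\equiv -1-t\pmod p$. So adding $g_{pm}[\chi(x)]$ only changes track $t$, which affects neither membership of $\HH_t$ nor the value of $\omega_{t+1}$. Thus (P2) also holds in $\HH$.

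Now let $x\not\in\HH$. Since $x$ and $Tx$ are consecutive edges, it suffices to connect $x$ to each $\sigma_ax$. By applying a power of $T$ to both words, we may assume that $\omega_a(x)=0$. Then $\sigma_ax=x+g_{pm}[0]$ differs from $x$ only in the last letter, and has the same phase. So the two edges start at the same vertex.
\end{proof}

We now choose the markings, by giving each block to a nearest one of the sets $\PP_t\smallsetminus\HH_t$.

\begin{lem}
\label{markings}
The markings can be chosen so that $\mu=t$ on $\PP_t\smallsetminus\HH_t$ for all $t$, and every component of $\Gamma(\chi)$ meets $\PP$.
\end{lem}

\begin{proof}
For $y\in\F^m$, let $\dist(y,A)$ and $\dist(y,B)$ be the distances in $\T$ from the cell of $y$ to the subtrees $A$ and $B$. Put
\[
d_t(x)=\dist(x^{(t+1)},B)+\sum_{a\ne t,t+1}\dist(x^{(a)},A),
\qquad
d(x)=\min_t d_t(x).
\]
Then $d_{t-1}(Tx)=d_t(x)$, and $d$ is constant on blocks. Also, $d_t(x)=0$ if and only if $x\in\PP_t\smallsetminus\HH_t$. In particular, $d\ge 1$ on $\HH$.

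We mark the blocks outside $\HH$ by induction on $d$, in such a way that
\begin{equation}
\label{nearest}
d_{\mu(x)}(x)=d(x)
\end{equation}
and the block is connected to $\PP$. Note that (\ref{nearest}) holds on a whole block as soon as it holds at one word. If $d=0$, then the block lies in $\PP$, and (\ref{nearest}) gives the marking required in the statement.

Let $Z$ be a block outside $\HH$ with $d>0$, and let $x\in Z$. By a \emph{move} we mean the following operation. We choose $t$ with $d_t(x)=d$, and a track $a\ne t$ whose term in $d_t(x)$ is positive. If $C$ is the cell of $x^{(a)}$, we let $C'$ be the neighbour of $C$ in $\T$ for which this term is smaller, and we replace $x^{(a)}$ by a word of $C'$. Since $H$ is a leaf outside $A$ and $B$, we have $C'\ne H$. A move changes every $d_{t'}$ by at most $1$, and so the resulting word $y$ satisfies $d(y)=d-1$.

We claim that some move gives a word outside $\HH$. Suppose that a move gives $y\in\HH_b$. Then $a\ne b$ since $x\not\in\HH$, and $a\ne b+1$ since $C'\ne H$. Hence $C'\subseteq A$ and $x^{(b+1)}\in H$. Furthermore,
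\[
d_b(x)\le d_b(y)+1=2\le d(y)+1=d.
\]
Thus $d_b(x)=d$, and there is another move, which takes track $b+1$ from $H$ to its neighbour in $B$. The result of this move is not in $\HH$, since we have just seen that a move into $\HH$ has $C'\subseteq A$. This proves the claim.

Fix such a move, and observe that its properties only depend on the cells of the tracks. Choose $\xi\in C$ and $\xi'\in C'$ with the same initial vertex in $\B_m$. By applying a power of $T$ to $x$, we may assume that $a=p-1$. Since $T^p$ acts as $\tau$ on every track, we can then use $T^p$ and $\sigma_{p-1}$ to arrange that $x^{(p-1)}=\xi$. Let $y$ be obtained by replacing this track with $\xi'$. Then $x^-=y^-$, and the block of $y$ has already been marked.

Put $t=\mu(y)$, so that $d_t(y)=d-1$. Since $d_t$ does not depend on track $t$ and $d_t(x)\ge d$, we have $t\ne p-1$. Also $d_t(x)\le d_t(y)+1=d$. So if we mark $Z$ by putting $\mu(x)=t$, then (\ref{nearest}) holds and
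\[
\chi(x)=\omega_t(x)=\omega_t(y)=\chi(y).
\]
Hence $x$ and $y$ start at the same vertex of $\Gamma(\chi)$. By Lemma \ref{blocks} and the induction hypothesis, $Z$ is connected to $\PP$.
\end{proof}

\begin{thm}
\label{connected}
With the markings of Lemma \ref{markings}, the graph $\Gamma(\chi)$ is connected, and $\chi$ has forks at $1,\ldots,p-1$.
\end{thm}

\begin{proof}
We describe a sequence $z$ by means of the sequences $z_a(h)=z(ph+a)$, for $0\le a\le p-1$. If $i\in\Z$ and $t\equiv -1-i\pmod p$, then the tracks $t$ and $t+1$ of $z[i]_{pm}$ are $z_{p-1}[\lfloor i/p\rfloor]_m$ and $z_0[\lceil i/p\rceil]_m$, respectively. The other tracks are windows of $z_1,\ldots,z_{p-2}$. Provided that these other tracks lie in $A$, it follows from (\ref{chi}) that $\chi(z[i])=i$ in each of the following two cases:
\begin{enumerate}
\item[(a)]
$z_0[h]\in H$ and $\varphi(z_0[h])=h$, where $h=\lceil i/p\rceil$.
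\item[(b)]
$z_0[\lceil i/p\rceil]\in B$ and $\varphi(z_{p-1}[h])=h$, where $h=\lfloor i/p\rfloor$.
\end{enumerate}

We first connect every $x\in\PP\smallsetminus\HH$ to $\HH$. By applying a power of $T$, we may assume that $\chi(x)=0$. Then $x\in\PP_{p-1}$, $x^{(0)}\in B$, and $\varphi(x^{(p-1)})=0$. Let $\xi\in H$ be an edge of $\B_m$ starting at a vertex of $B$. Since $B$ is rich, for a large $h_1\equiv\varphi(\xi)\pmod M$ there is a walk
\[
x^{(0)}=z_0[0],\ z_0[1],\ \ldots,\ z_0[h_1]=\xi
\]
with all edges but the last in $B$. For $a\ge 1$, define $z_a$ by $z_a[h]=\tau^hx^{(a)}$. Then (b) applies for $0\le i\le p(h_1-1)$, and (a) applies for $p(h_1-1)<i\le ph_1$. Hence $z[0],\ldots,z[ph_1]$ is a walk in $\Gamma(\chi)$ from $x$ to $\HH$.

Next we connect any two words $x,y\in\HH$. Again we may assume that both have phase $0$. Then they lie in $\HH_{p-1}$, and $\varphi(x^{(0)})=\varphi(y^{(0)})=0$. Since $H$ is strongly connected in $\Gamma(\varphi)$, there are arbitrarily large $h_1$ for which we can find $z_0$ with $z_0[0]=x^{(0)}$ and $z_0[h_1]=y^{(0)}$, and with $z_0[h]\in H$ and $\varphi(z_0[h])=h$ for $0\le h\le h_1$. If $h_1$ is large enough, we can also join $x^{(a)}$ to $y^{(a)}$ by a walk $z_a[0],\ldots,z_a[h_1]$, lying in $A$ for $1\le a\le p-2$, and unrestricted for $a=p-1$. By (a), we obtain a walk in $\Gamma(\chi)$ from $x$ to $y$.

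Thus $\PP$ lies in a single component, and $\Gamma(\chi)$ is connected by Lemma \ref{markings}.

Finally, choose $\xi\in H$ with $\varphi(\xi)=0$, and put $z_0[h]=\tau^h\xi$ for all $h\in\Z$. Let $y\in\F^{m-1}$ be such that $A$ contains the windows of the words (\ref{rich words}), and let each of $z_1,\ldots,z_{p-1}$ be the periodic sequence $\ldots y0y0y0\ldots$\,. If we change one of the displayed zeros of $z_a$ to $1$, then all windows of $z_a$ remain in $A$. So (a) applies for all $i$, both before and after the change, and we get a fork at $a$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $n\ge pr$, we can write $n=pm+e$ with $m\ge r$ and $0\le e\le p-1$. Let $\chi$ be as in Theorem \ref{connected}. Its modulus is $pM\ge p(m+1)>n$. If $e=0$ we keep $\chi$, and otherwise we apply Lemmas \ref{lift} and \ref{connected lift}. In either case we have a phase function of span $n$ with connected graph. By Proposition \ref{tour}, there is a de Bruijn sequence of span $n$ and linear complexity $p^{n-1}+n$, and this value is minimal by Proposition \ref{lower bound}.
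\end{proof}

\section{De Bruijn sequences of span three}
\label{sec: three}

In a sequence attaining the lower bound, the windows at the positions $i+p^{n-1}\Z$ form a line, and these lines partition $\F^n$. For $n=3$, we show that no such partition exists.

\begin{proof}[Proof of Theorem B]
By Proposition \ref{lower bound}, we only need to exclude the case $c(s)=p^2+3$. In that case $g=D^{p^2}s$ has linear complexity $3$, so it is a polynomial function of degree $2$ on $\Z/p\Z$, and its windows $v_i=g[i]_3$ span $\F^3$. Thus $v_i=f_0+if_1+i^2f_2$ for some basis $f_0,f_1,f_2$, and any three of $v_0,\ldots,v_{p-1}$ are linearly independent. Since
\[
s[i+\lambda p^2]=s[i]+\lambda v_i,
\]
the space $\F^3$ is partitioned into $p^2$ lines, with $p$ of them in each direction $v_i$. Let us call the latter the \emph{$i$-lines}.

For $i\ne k$, consider the $p$ planes parallel to $\langle v_i,v_k\rangle$. Let $a_{ik}$ be the number of these planes which contain an $i$-line, and let $b_{ik}$ be the number of unordered pairs of $i$-lines which lie together in one of them. Then $b_{ik}\ge p-a_{ik}$, with equality only if none of these planes contains three $i$-lines. An $i$-line and a $k$-line are disjoint, so they are not coplanar, and $a_{ik}+a_{ki}\le p$. Hence
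\begin{equation}
\label{pairs}
b_{ik}+b_{ki}\ge (p-a_{ik})+(p-a_{ki})\ge p.
\end{equation}

On the other hand, the plane through two $i$-lines is parallel to at most one $v_k$ with $k\ne i$. So $\sum_{k\ne i}b_{ik}\le\binom p2$ for every $i$, and the sum of all the $b_{ik}$ is at most $p\binom p2$. It follows that equality holds throughout (\ref{pairs}) for all $i\ne k$. But then the pairs counted by $b_{ik}$ are disjoint, and so $b_{ik}\le(p-1)/2$, since $p$ is odd. The same is true of $b_{ki}$, and this contradicts (\ref{pairs}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abfy}
N. \'Alvarez, V. Becher, P.A. Ferrari, and S.A. Yuhjtman, Perfect necklaces, \emph{Adv. in Appl. Math.} \textbf{80} (2016), 48--61.

\bibitem{bep}
S.R. Blackburn, T. Etzion, and K.G. Paterson, Permutation polynomials, de Bruijn sequences, and linear complexity, \emph{J. Combin. Theory Ser. A} \textbf{76} (1996), 55--82.

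\bibitem{cgk}
A.H. Chan, R.A. Games, and E.L. Key, On the complexities of de Bruijn sequences, \emph{J. Combin. Theory Ser. A} \textbf{33} (1982), 233--246.

\bibitem{el}
T. Etzion and A. Lempel, Construction of de Bruijn sequences of minimal complexity, \emph{IEEE Trans. Inform. Theory} \textbf{30} (1984), 705--709.

\bibitem{fz}
G.A. Fern\'andez-Alcober and A. Zugadi-Reizabal, GGS-groups: order of congruence quotients and Hausdorff dimension, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 1993--2017.

\bibitem{upcycles}
D. Fillmore, B. Goeckner, R. Kirsch, K. Martin, and D. McGinnis, The existence and structure of universal partial cycles, arXiv:2310.13067.

\bibitem{gc}
R.A. Games and A.H. Chan, A fast algorithm for determining the complexity of a binary sequence with period $2^n$, \emph{IEEE Trans. Inform. Theory} \textbf{29} (1983), 144--146.

\bibitem{hines}
P.A. Hines, On the minimum linear complexity of de Bruijn sequences over non-prime finite fields, \emph{J. Combin. Theory Ser. A} \textbf{86} (1999), 127--139.

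\bibitem{lempel}
A. Lempel, On a homomorphism of the de Bruijn graph and its applications to the design of feedback shift registers, \emph{IEEE Trans. Comput.} \textbf{C-19} (1970), 1204--1209.

\bibitem{mep}
C.J. Mitchell, T. Etzion, and K.G. Paterson, A method for constructing decodable de Bruijn sequences, \emph{IEEE Trans. Inform. Theory} \textbf{42} (1996), 1472--1478.

\end{thebibliography}

\end{document}
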